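\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Half}{{\mathbb H}}
\newcommand{\Disk}{{\mathbb D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The natural parametrization of $SLE$\\ without two-point estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that for every $\kappa<8$ the natural parametrization
of $SLE_\kappa$ exists, is the limit of its dyadic approximations, is
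H\"older continuous in capacity time, and does not depend on the domain.
In this form the results are due to Lawler and Rezaei, whose proof rests on
the two-point Green's function. We use no two-point estimate. Instead we
bound the integral of the one-point Green's function, uniformly in time,
by H\"older's inequality and the maximal inequality for one supermartingale.
The argument gives convergence in every $L^p$ and twice their H\"older exponent.
\end{abstract}

\section{Introduction}

The Schramm-Loewner evolution ($SLE_\kappa$) describes scaling limits of
critical lattice curves in the plane. Its construction runs the curve at
the speed dictated by half-plane capacity. A lattice curve has a different
clock, the number of steps taken. For $\kappa<8$ the $SLE_\kappa$ path has
dimension $d=1+\kappa/8$, and the continuum version of this clock is a
$d$-dimensional length $\Theta_t$, called the \emph{natural parametrization}.

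Lawler and Sheffield \cite{LS} defined $\Theta$ through its conditional
expectations. Given the curve up to time $t$, the expected density of future
length at $z$ should be the Green's function $M_t(z)$ of the remaining domain.
Hence $\Theta$ should be the increasing process that turns
\[ \int M_t(z)\,dA(z) \]
into a martingale, where $dA$ is area and the integral is suitably cut off.
Each $M_t(z)$ is only a local martingale, so such a process need not exist.
The problem is to control the size of the integral. This has been done in
several ways.
\begin{itemize}
\item In \cite{LS}, second moments for the reverse Loewner flow gave existence
and H\"older continuity for $\kappa<5.02\ldots$.
\item Lawler and Zhou \cite{LZ} obtained existence for all $\kappa<8$. They used
the two-point upper bound of \cite{Bf,LW} and proved a two-point lower bound.
\item Lawler and Rezaei \cite{LR1} extended both bounds to the boundary and to
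bounded times. They deduced almost sure and $L^1$ convergence of the dyadic
approximations and H\"older continuity, and they proved independence of the
domain. In \cite{LR2} they identified $\Theta$ with the Minkowski content,
again by two-point estimates.
\item Benoist \cite{Ben} gave a construction for $\kappa<4$ from the quantum zipper.
\end{itemize}

We reprove the two main theorems of \cite{LR1} on the natural parametrization,
which are Theorems 3.3 and 3.11 there, for all $\kappa<8$.
\begin{itemize}
\item The dyadic approximations converge to $\Theta$, locally uniformly, both
almost surely and in every $L^p$. Away from time zero, $\Theta$ is H\"older
continuous of every order less than $\alpha_*d$, where $\alpha_*$ is the
H\"older exponent of the curve (Theorem \ref{main}). The exponent in
\cite{LR1} is $\alpha_*d/2$.
\item The natural length of an initial segment is the same in $\Half$ and in
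a subdomain (Theorem \ref{domain}).
\end{itemize}
The separate theorems of \cite{LR1} on Green's functions are neither used nor
reproved.

The idea is as follows. If $Z_t=g_t-U_t$ is the centered Loewner map, then
\[ M_t=|g_t'|^{2-d}\,|Z_t|^{d-2}\,(\sin\arg Z_t)^\beta,\qquad \beta>0. \]
Raise the first two factors to the power $q=2/(2-d)$ and integrate. By a change
of variables the result is $\int|w|^{-2}\,dA(w)$, whatever the curve may be. The
divergence at the origin is only logarithmic, so any positive power of $|Z_t|$
removes it. The third factor supplies such a power, for all $t$ at once, at the
cost of a random constant with an explicit tail. H\"older's inequality then bounds
the integral of $M_t$ path by path.

Several ingredients come from earlier work. Our supermartingale is a variant of
the one-point martingales of Rohde and Schramm \cite{RS}, and Yuan \cite{Yu} used
the forward flow to get estimates that are uniform in time. The comparison of
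successive dyadic sums follows \cite{LS}. The moment and energy inequalities for
increasing processes are classical \cite{DM}, and we include their proofs.
Approximation of $\Theta$ by stopped Green's functions goes back to
\cite[Theorem 2]{LZ}. The version in Section \ref{localsec} is studied in
\cite{OAI} and in Zhan \cite{Zh}, who identifies its limit using the two-point
results of \cite{LZ,LR2}. Finite moments of all orders were proved by Rezaei and
Zhan \cite{RZ}. Sharp tails and a covering bound finer than \eqref{cover} below
are in \cite{Zh}. These rest on an estimate from \cite{OAI} which, as quoted in
\cite{Zh}, involves the same exponent $q$. We claim no priority for these bounds
or for that exponent. Our contribution is the short route to the theorems of
\cite{LR1}.

\subsection{Outline of the paper}

Section \ref{greensec} fixes notation and states the main estimate, Theorem
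\ref{key}. Section \ref{natsec} constructs $\Theta$ from it, proves a local
formula for $\Theta$, and deduces H\"older continuity and independence of the
domain. The main estimate is proved in Section \ref{keysec}, which does not
depend on Section \ref{natsec}.

\section{The one-point Green's function}\label{greensec}

\subsection{$SLE$ and notation}

Fix $0<\kappa<8$ and put
\[ a=\frac2\kappa,\qquad d=1+\frac1{4a},\qquad
   \beta=(4a-1)-(2-d)=4a(2-d)^2>0. \]
Let $U_t$ be a standard Brownian motion with augmented filtration $\F_t$, and let
\[ \partial_tg_t(z)=\frac a{g_t(z)-U_t},\qquad g_0(z)=z\in\Half. \]
The solution exists up to a time $T_z$, and $g_t$ maps $H_t=\{z:T_z>t\}$
conformally onto $\Half$. There is a curve $\gamma$, chordal $SLE_\kappa$, such
that $H_t$ is the unbounded component of $\Half\setminus\gamma[0,t]$ \cite{RS}.
For $z\in H_t$ write
\[ Z_t=X_t+iY_t=g_t(z)-U_t,\qquad S_t=\frac{Y_t}{|Z_t|},\qquad
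   \Upsilon_t=\frac{Y_t}{|g_t'(z)|}. \]
Then $2\Upsilon_t$ is the conformal radius of $H_t$ at $z$, so
\begin{equation}\label{koebe}
 \Upsilon_t/2\le\dist(z,\partial H_t)\le2\Upsilon_t .
\end{equation}
The Green's function is
\[ G(z)=|z|^{d-2}(\sin\arg z)^\beta=(\Im z)^\beta\,|z|^{1-4a}. \]
Let
\[ M_t(z)=|g_t'(z)|^{2-d}\,G(Z_t(z))=\Upsilon_t^{d-2}S_t^{4a-1},\qquad t<T_z, \]
and $M_t(z)=0$ for $t\ge T_z$. For fixed $z$ this is a continuous nonnegative
local martingale, hence a supermartingale. This standard fact comes from It\^o's
formula; for continuity at $T_z$, see the remark after Lemma \ref{angle}.

We quote two results on the curve. Neither is needed for the existence of
$\Theta$ or for the convergence of its dyadic approximations.
\begin{itemize}
\item \emph{One-point bound} \cite{Bf}. For each compact $K\subset\Half$ there is
$c<\infty$ such that
\begin{equation}\label{onepoint}
 \Prob\{\dist(z,\gamma[0,\infty))\le\epsilon\}\le c\,\epsilon^{2-d},
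 \qquad z\in K,\ \epsilon>0.
\end{equation}
\item \emph{Regularity of the curve} \cite{Lind,JL}. Almost surely, $\gamma$ is
H\"older continuous on each compact subinterval of $(0,\infty)$, of every order
less than
\[ \alpha_*=1-\frac\kappa{24+2\kappa-8\sqrt{8+\kappa}}. \]
\end{itemize}
We also use the growth theorem, the Beurling estimate, and Janiszewski's theorem;
see \cite{Law,Pom}. Constants $c$ are deterministic. They may depend on $\kappa$
and on the parameters and test functions fixed in each statement. We write
$\|\cdot\|_p$ for the norm in $L^p(\Prob)$.

\subsection{The Green's function up to time $t$}

As in \cite{LR1}, the time-dependent Green's function is
\[ G^t(z)=G(z)-\E[M_t(z)]\in[0,G(z)]. \]
For a bounded Borel function $\phi\ge0$ on $\Half$ and $s\le t$, let
\begin{align*}
 L(s,t;\phi)&=\int_{H_s}\phi(z)\,|g_s'(z)|^{2-d}\,G^{t-s}(Z_s(z))\,dA(z)\\
 &=\int_\Half\phi(z)\,\bigl(M_s(z)-\E[M_t(z)\mid\F_s]\bigr)\,dA(z).
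\end{align*}
The second equality is the Markov property. We omit $\phi$ when $\phi=1$.
By Tonelli's theorem,
\begin{equation}\label{add}
 L(r,t;\phi)=L(r,s;\phi)+\E[L(s,t;\phi)\mid\F_r],\qquad r\le s\le t.
\end{equation}

\begin{lemma}\label{gauss}
For all $z\in\Half$ and $t>0$, we have $G^t(z)\le c\,G(z)\,e^{-|z|^2/(32t)}$.
\end{lemma}

\begin{proof}
Since $G^t\le G$, we may assume $t\le|z|^2/(8a)$. Let
$\sigma=\inf\{s:|Z_s|\le|z|/2\}$. The Loewner equation gives
$\sigma\wedge t<T_z$ and, for $s\le\sigma\wedge t$,
\[ |g_s(z)-z|\le|z|/4,\qquad |g_s'(z)|\le e^{1/2},\qquad Y_s\le\Im z. \]
Hence $M_s(z)\le cG(z)$ for these $s$, and
\[ G(z)=\E[M_{\sigma\wedge t}(z)]\le\E[M_t(z)]+c\,G(z)\,\Prob\{\sigma\le t\}. \]
If $\sigma\le t$, then $|U_\sigma|\ge|z|/4$. By the reflection principle this has
probability at most $2e^{-|z|^2/(32t)}$.
\end{proof}

\subsection{The integrated Green's function}

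Let $\nu$ be the finite measure $e^{-|z|}\,dA(z)$ on $\Half$. The next theorem
takes the place of all two-point estimates.

\begin{theorem}\label{key}
Let $T<\infty$, $1\le p<\infty$ and $0<b<d/2$. There exist $\delta>0$ and a
random variable $\xi\in L^p$ such that, almost surely, for all
$0\le s\le t\le T$ and all Borel sets $E\subset\Half$,
\begin{align}
 L(s,t;1_E)&\le\xi\,(t-s)^\delta\,\nu(E)^b,\label{key1}\\
 \int_EM_s(z)\,e^{-2|z|}\,dA(z)&\le\xi\,\nu(E)^b.\label{key2}
\end{align}
\end{theorem}

\begin{proof} See Section \ref{keysec}. \end{proof}

\section{Natural parametrization}\label{natsec}

\subsection{Natural parametrization in $\Half$}

The dyadic approximations are
\[ \Theta^{(n)}_t(\phi)=\sum_{0\le j<t2^n}L\bigl(j2^{-n},(j+1)2^{-n};\phi\bigr),
 \qquad \Theta^{(n)}_t=\Theta^{(n)}_t(1). \]
In what follows, $T$ is an arbitrary positive integer.

\begin{theorem}\label{main}
Let $0<\kappa<8$. There is a unique continuous, adapted, nondecreasing process
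$\Theta$ with $\Theta_0=0$ such that $L(t,t_0)+\Theta_t$, $0\le t\le t_0$, is a
martingale for every $t_0$. It satisfies
\[ \sup_{t\le T}|\Theta^{(n)}_t-\Theta_t|\longrightarrow0 \]
almost surely and in $L^p$ for every $p<\infty$. Almost surely, $\Theta$ is
H\"older continuous on each compact subinterval of $(0,\infty)$, of every order
less than $\alpha_*d$.
\end{theorem}

We derive this from two propositions, which are proved in Sections
\ref{constrsec} and \ref{localsec}. Let $C_c^+(D)$ denote the nonnegative
continuous functions with compact support in $D$, extended by zero to $\C$.

\begin{proposition}\label{constr}
For every bounded Borel $\phi\ge0$, the processes $\Theta^{(n)}(\phi)$ converge
uniformly on $[0,T]$, almost surely and in every $L^p$, $p<\infty$. The limit
$\Theta(\phi)$ is continuous, adapted and nondecreasing, starts at $0$, and
satisfies
\begin{equation}\label{cond}
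 \E[\Theta_t(\phi)-\Theta_s(\phi)\mid\F_s]=L(s,t;\phi),\qquad s\le t.
\end{equation}
If $\phi\le1_E$, $2\le p<\infty$ and $0<b<d/2$, then
\begin{equation}\label{moment}
 \|\Theta_T(\phi)\|_p\le c\,\nu(E)^b,
\end{equation}
where $c$ depends only on $\kappa,T,p,b$.
\end{proposition}

We put $\Theta=\Theta(1)$. Note that $\Theta(\phi)$ is additive and positively
homogeneous in $\phi$.

\begin{proposition}\label{support}
If $\psi\in C_c^+(\Half)$, then almost surely
\[ \Theta_t(\psi)=\int_0^t\psi(\gamma(s))\,d\Theta_s\quad\mbox{for all }t. \]
Almost surely, $d\Theta$ gives no mass to $\{s:\gamma(s)\in\R\}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main} given Propositions \ref{constr} and \ref{support}]
By \eqref{cond}, $L(t,t_0)+\Theta_t=\E[\Theta_{t_0}\mid\F_t]$ is a martingale.
Two processes with this property differ by a continuous martingale of finite
variation, so they agree. Only the H\"older continuity remains.

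Let $\mu$ be the image under $\gamma$ of the measure $d\Theta$ on $[0,T]$. For
an open set $O\subset\C$, choose functions in $C_c^+(\Half)$ that increase to
$1_{O\cap\Half}$. Proposition \ref{support} and \eqref{moment} give
\[ \|\mu(O)\|_p\le c\,\nu(O\cap\Half)^b. \]
Fix $0<d'<d$, and choose $b<d/2$ and $p\ge2$ with $d'<2b-2/p$. Let
$\mathcal Q_n$ be the family of open squares of side $2\cdot2^{-n}$, parallel to
the axes and centered at the points of $2^{-n}\Z^2$. Each point lies in at most
four of them, and $pb>1$. Therefore
\[ \sum_{\Gamma\in\mathcal Q_n}\E[\mu(\Gamma)^p]
 \le c\sum_{\Gamma\in\mathcal Q_n}\nu(\Gamma\cap\Half)^{pb}
 \le c\,4^{-n(pb-1)}. \]
By Markov's inequality and the Borel-Cantelli lemma, almost surely
$\mu(\Gamma)\le2^{-nd'}$ for all large $n$ and all $\Gamma\in\mathcal Q_n$. A set
of diameter less than $2^{-n}$ lies in a square of $\mathcal Q_n$, and $\mu$ is
finite. So there is a random $K<\infty$ such that
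\begin{equation}\label{cover}
 \Theta_t-\Theta_s\le\mu(\gamma[s,t])\le K\,(\diam\gamma[s,t])^{d'},
 \qquad 0\le s\le t\le T.
\end{equation}
The regularity of $\gamma$ finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{constr}}\label{constrsec}

We may assume $\phi\le1_E$, and we drop $\phi$ from the notation. Let
$t_j=j2^{-n}$, and let $\xi,\delta$ be as in Theorem \ref{key}.

\medskip\noindent\emph{Moments.}
Put $\ell_j=L(t_j,t_{j+1})$ and $I_j=\ell_0+\cdots+\ell_j$, with $I_{-1}=0$.
These variables are $\F_{t_j}$-measurable and lie in $L^p$ by \eqref{key1}. Let
$m=T2^n-1$, so that $I_m=\Theta_T^{(n)}$. Then
\[ I_m^p\le p\sum_{k=0}^m\ell_k\,I_k^{p-1}
 =p\sum_{j=0}^m\bigl(I_j^{p-1}-I_{j-1}^{p-1}\bigr)\sum_{k=j}^m\ell_k. \]
By \eqref{add}, the conditional expectation of the inner sum given $\F_{t_j}$ is
$L(t_j,T)$. Hence
\[ \E[I_m^p]\le p\,\E\bigl[I_m^{p-1}\max_jL(t_j,T)\bigr]. \]
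H\"older's inequality and \eqref{key1} now give
\begin{equation}\label{momentn}
 \|\Theta_T^{(n)}\|_p\le p\,T^\delta\,\|\xi\|_p\,\nu(E)^b.
\end{equation}

\medskip\noindent\emph{Convergence.}
Put $\ell_j'=L(t_j+2^{-n-1},t_{j+1})$, so that $\ell_j'\le c\,\xi\,2^{-n\delta}$
and $\sum_{j\le m}\ell_j'\le\Theta_T^{(n+1)}$. By \eqref{add},
\[ \Theta^{(n+1)}_{t_k}-\Theta^{(n)}_{t_k}
 =\sum_{j<k}\bigl(\ell_j'-\E[\ell_j'\mid\F_{t_j}]\bigr). \]
This is a martingale in $k$. By Doob's inequality and \eqref{momentn},
\[ \E\Bigl[\max_{k\le m+1}\bigl|\Theta^{(n+1)}_{t_k}-\Theta^{(n)}_{t_k}\bigr|^2\Bigr]
 \le4\sum_{j\le m}\E[(\ell_j')^2]
 \le c\,2^{-n\delta}\,\E\bigl[\xi\,\Theta_T^{(n+1)}\bigr]\le c\,2^{-n\delta}. \]
For $t_{k-1}<t\le t_k$, the difference $\Theta^{(n+1)}_t-\Theta^{(n)}_t$ is within
$\ell_{k-1}'$ of its value at $t_k$. Thus
\[ \Bigl\|\sup_{t\le T}\bigl|\Theta^{(n+1)}_t-\Theta^{(n)}_t\bigr|\Bigr\|_2
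 \le c\,2^{-n\delta/2}. \]
These bounds are summable, so $\Theta^{(n)}$ converges uniformly on $[0,T]$
almost surely. As \eqref{momentn} is available for every $p$, the convergence
holds in every $L^p$, and \eqref{moment} follows. The limit is adapted and
nondecreasing and starts at $0$. It is continuous because the jumps of
$\Theta^{(n)}$ are at most $c\,\xi\,2^{-n\delta}$.

\medskip\noindent\emph{Conditional expectations.}
Round $s\le t\le T$ up to multiples $s',t'$ of $2^{-n}$. By \eqref{add},
\[ \E[\Theta^{(n)}_t-\Theta^{(n)}_s\mid\F_s]=L(s,t')-L(s,s')
 =L(s,t)+\E[L(t,t')\mid\F_s]-L(s,s'). \]
The last two terms tend to zero in $L^1$ by \eqref{key1}. This proves
\eqref{cond}. \qed

\subsection{A local formula}\label{localsec}

Let $F:\Half\to D$ be a conformal transformation, so that $F\circ\gamma$ is
$SLE_\kappa$ in $D$. For $z=F(w)$ put
\[ M_t^D(z)=|F'(w)|^{d-2}\,M_t(w). \]
If $z\in D_t:=F(H_t)$, then
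\begin{equation}\label{intrinsic}
 M^D_t(z)=(\Upsilon^D_t)^{d-2}\,(S_t^D)^{4a-1}.
\end{equation}
Here $2\Upsilon^D_t$ is the conformal radius of $D_t$ at $z$, and
$S^D_t=\sin(\pi h^D_t)$, where $h^D_t$ is the harmonic measure from $z$ of the
left boundary of $D_t$ between the tip and the target.

For $\epsilon<\dist(z,\partial D)$, let $\tau_\epsilon(z)$ be the first time at
which $F\circ\gamma$ visits the closed disk of radius $\epsilon$ about $z$. For
$\phi\in C_c^+(D)$ and small $\epsilon$, define
\[ \Lambda_t^\epsilon(\phi;D)=\int_D\phi(z)\,M^D_{\tau_\epsilon(z)}(z)\,
 1\{\tau_\epsilon(z)\le t\}\,dA(z). \]
This quantity depends only on $D$, the target, $\phi$, $\epsilon$ and the curve
drawn by time $t$. It does not depend on the parametrization.

\begin{proposition}\label{local}
Let $\phi\in C_c^+(D)$ and $\psi=(\phi\circ F)\,|F'|^d$. As $\epsilon\downarrow0$,
\[ \sup_{t\le T}\bigl|\Lambda^\epsilon_t(\phi;D)-\Theta_t(\psi)\bigr|
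 \longrightarrow0\quad\mbox{in probability.} \]
\end{proposition}

\begin{proof}
Write $\Lambda_t=\Lambda_t^\epsilon(\phi;D)$ and
$\rho=\rho(w)=\tau_\epsilon(F(w))$. A change of variables gives
\[ \Lambda_t=\int_\Half\psi(w)\,M_\rho(w)\,1\{\rho\le t\}\,dA(w). \]
For small $\epsilon$ and $w\in\supp\psi$, the time $\rho$ is the hitting time of
a compact subset of $\Half$ that lies between the disks of radii $\epsilon/c$ and
$c\epsilon$ about $w$. By \eqref{koebe}, $M_{t\wedge\rho}(w)$ is a martingale
bounded by $c\epsilon^{d-2}$. So $\Lambda$ is bounded, adapted and nondecreasing,
with $\Lambda_0=0$. It is continuous, because for each $s$ the set
$\{z\in\supp\phi:\tau_\epsilon(z)=s\}$ lies on a circle.

Let
\[ C_t=\Lambda_t-\Theta_t(\psi),\qquad
 J_t=\int_\Half\psi(w)\,M_t(w)\,1\{\rho\le t\}\,dA(w). \]
Integrate the identity
$M_{t\wedge\rho}=M_t+M_\rho1\{\rho\le t\}-M_t1\{\rho\le t\}$ against $\psi$.
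The left side is a martingale, so \eqref{cond} yields
\begin{equation}\label{CJ}
 \E[C_t-C_s\mid\F_s]=\E[J_t\mid\F_s]-J_s,\qquad s\le t\le T.
\end{equation}
Let $E_\epsilon=\{w\in\supp\psi:\rho(w)\le T\}$. Since \eqref{key2} holds for all
sets simultaneously, we may apply it to $E_\epsilon$, with $p=2$ and $b=1/2$:
\[ 0\le J_s\le\zeta_\epsilon:=c\,\xi\,\nu(E_\epsilon)^{1/2},\qquad s\le T. \]
By \eqref{onepoint}, $\nu(E_\epsilon)\to0$ in probability. Dominated convergence
gives $\|\zeta_\epsilon\|_2\to0$.

Fix $t\le T$, and let $s_j=jt/n$ and $\Delta_j=C_{s_j}-C_{s_{j-1}}$. Then
\[ C_t^2=\sum_{j=1}^n\Delta_j^2+2\sum_{j=1}^n\Delta_j\,(C_t-C_{s_j}),\qquad
 \sum_{j=1}^n|\Delta_j|\le\Lambda_t+\Theta_t(\psi)\in L^2. \]
The first sum tends to zero in $L^1$ as $n\to\infty$, since $C$ is continuous. In
the second sum, condition the $j$th term on $\F_{s_j}$ and use \eqref{CJ}. Doob's
inequality gives
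\[ \Bigl\|\max_j\bigl|\E[J_t\mid\F_{s_j}]-J_{s_j}\bigr|\Bigr\|_2
 \le3\|\zeta_\epsilon\|_2. \]
Therefore
\[ \|C_t\|_2^2\le6\,\|\zeta_\epsilon\|_2\,\|\Lambda_t+\Theta_t(\psi)\|_2
 \le6\,\|\zeta_\epsilon\|_2\,\bigl(\|C_t\|_2+2\|\Theta_t(\psi)\|_2\bigr), \]
which forces $\|C_t\|_2\to0$. The convergence is uniform in $t\le T$, in
probability, because $\Lambda$ is nondecreasing and $\Theta(\psi)$ is continuous.
\end{proof}

\begin{proof}[Proof of Proposition \ref{support}]
Take $F$ to be the identity and omit the domain from the notation. Let
$\chi\in C_c^+(\Half)$ equal $1$ on $\supp\psi$, and let $\omega_\psi$ be the
modulus of continuity of $\psi$. Since $|\gamma(\tau_\epsilon(z))-z|=\epsilon$
whenever $\tau_\epsilon(z)<\infty$,
\[ \Bigl|\Lambda^\epsilon_t(\psi)-\int_0^t\psi(\gamma(s))\,d\Lambda_s^\epsilon(\chi)\Bigr|
 \le\omega_\psi(\epsilon)\,\Lambda_t^\epsilon(\chi). \]
Let $\epsilon\downarrow0$ along a sequence for which the convergence in
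Proposition \ref{local} is almost sure for both $\psi$ and $\chi$. We obtain
\[ \Theta_t(\psi)=\int_0^t\psi(\gamma(s))\,d\Theta_s(\chi). \]
Now take $\chi_k\in C_c^+(\Half)$ increasing to $1$, with each compact subset of
$\Half$ eventually contained in $\{\chi_k=1\}$. The process
$\Theta-\Theta(\chi_k)=\Theta(1-\chi_k)$ is nondecreasing. Its mean at time $T$ is
$\int(1-\chi_k)\,G^T\,dA$, which tends to zero by Lemma \ref{gauss}. This proves
the first assertion. Applying that assertion to $\chi_k$ and letting
$k\to\infty$ gives $\Theta_T=\int_0^T1\{\gamma(s)\in\Half\}\,d\Theta_s$, which is
the second.
\end{proof}

\subsection{Natural parametrization in a subdomain}

If $\eta$ is $SLE_\kappa$ in $\Half$ with natural parametrization $\Theta^\eta$,
and $F:\Half\to D$ is conformal, then the natural length of $F\circ\eta$ in $D$ is
defined by
\[ d\Theta^D=|F'(\eta)|^d\,d\Theta^\eta. \]
Propositions \ref{support} and \ref{local} show that for $\phi\in C_c^+(D)$,
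locally uniformly in probability,
\begin{equation}\label{formula}
 \Lambda^\epsilon_t(\phi;D)\longrightarrow\int_0^t\phi(F(\eta(s)))\,d\Theta^D_s .
\end{equation}

Now let $D=\Half\setminus V$ be a simply connected domain, with $V\subset\Half$
bounded and $\dist(0,V)>0$. For a curve $\gamma$ started at $0$, let $\tau_D$ be
the hitting time of $\overline V$. Let $\Prob$ and $\Prob^D$ be the laws of
$SLE_\kappa$ from $0$ to $\infty$ in $\Half$ and in $D$. Under both, parametrize
$\gamma$ by half-plane capacity in $\Half$ up to $\tau_D$.

For each $t$, the two laws have the same null sets among the events that are
determined by $\gamma$ up to time $t$ and contained in $\{t<\tau_D\}$; see
\cite[Section 5]{LSW} and \cite[Section 2.3]{MW}. As in \cite{LR1}, this standard
fact is what gives the next statement its meaning: for $t<\tau_D$ the segment
$\gamma[0,t]$ has both a length $\Theta_t$ in $\Half$ and a length $\Theta^D_t$
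in $D$, under either law.

\begin{theorem}\label{domain}
Almost surely, $\Theta_t=\Theta^D_t$ for all $t<\tau_D$.
\end{theorem}

\begin{proof}
Fix $t>0$ and $\phi\in C_c^+(D)$, and work on the event $\{t<\tau_D\}$. Let
$r=\dist(\supp\phi,\partial D)$ and $\epsilon<r/16$. The times $\tau_\epsilon(z)$
are the same for both domains. We claim that there is a deterministic function
$\omega$ with $\omega(0+)=0$ such that
\begin{equation}\label{compare}
 |M^D_s(z)-M_s(z)|\le\omega(\epsilon)\,\epsilon^{d-2}
 \qquad\mbox{if } z\in\supp\phi,\ s=\tau_\epsilon(z)\le t.
\end{equation}

Here $D_s$ is the unbounded component of $D\setminus\gamma[0,s]$. On the Riemann
sphere, the complements of $D$ and of $\Half\setminus\gamma[0,s]$ meet exactly in
the complement of $\Half$, which is connected. By Janiszewski's theorem, two
points separated by neither of these closed sets are not separated by their
union. Thus $D_s=D\cap H_s$. If $z\notin H_s$, both terms in \eqref{compare}
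vanish. Otherwise $\dist(z,\partial H_s)=\epsilon$, so
$\epsilon/2\le\Upsilon_s\le2\epsilon$, and the domains $H_s$ and $D_s$ coincide
inside the disk $B(z,r)$. We compare the two factors in \eqref{intrinsic}.

Let $f:\Disk\to H_s$ be conformal with $f(0)=z$, so that $|f'(0)|\le4\epsilon$.
Put $\lambda=1-2\sqrt{\epsilon/r}$. For $|w|<\lambda$ the growth theorem gives
$|f(w)-z|\le4\epsilon|w|/(1-|w|)^2<r$. Hence
$f(\lambda\Disk)\subset D_s\subset H_s$, and
\[ \lambda\Upsilon_s\le\Upsilon^D_s\le\Upsilon_s. \]

Next, start a planar Brownian motion at $z$. By the Beurling estimate it leaves
$H_s$ before leaving $B(z,r)$, except with probability at most
$c\sqrt{\epsilon/r}$. When this happens, it leaves $H_s$ and $D_s$ at the same
moment and through the same side of the curve. The two harmonic measures
therefore differ by at most $c\sqrt{\epsilon/r}$, and
\[ |S^D_s-S_s|\le c\sqrt{\epsilon/r}. \]
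The claim follows, since $x^{d-2}y^{4a-1}$ is uniformly continuous on
$[1/4,2]\times[0,1]$.

By \eqref{compare} and \eqref{onepoint},
\[ \E\bigl[\,|\Lambda^\epsilon_t(\phi;D)-\Lambda^\epsilon_t(\phi;\Half)|\,;\,
 t<\tau_D\bigr]\le c\,\omega(\epsilon)\longrightarrow0. \]
Now apply \eqref{formula} in both domains. In $D$, its uniformity allows for the
random time change, and absolute continuity turns convergence in
$\Prob^D$-probability into convergence in $\Prob$-probability. We conclude that
\[ \int_0^t\phi(\gamma(s))\,d\Theta_s=\int_0^t\phi(\gamma(s))\,d\Theta^D_s \]
almost surely on $\{t<\tau_D\}$. By Proposition \ref{support}, both measures are
carried by the times at which $\gamma\in D$. Letting $\phi$ increase to $1_D$
gives $\Theta_t=\Theta^D_t$. This holds for all rational $t<\tau_D$ at once, and
hence for all $t<\tau_D$ by continuity.
\end{proof}

\section{Proof of Theorem \ref{key}}\label{keysec}

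The first step shows that $S_t$ must be small when $Y_t$ is small. Let
\[ u=\frac{\beta(2-d)}{2a}=2(2-d)^3\in(0,2),\qquad
 W(z)=\sup_{t<T_z}S_t(z)^\beta\,Y_t(z)^{-u}. \]

\begin{lemma}\label{angle}
For every $z\in\Half$, we have $\E[W(z)^{1/2}]\le2\,(\Im z)^{-u/2}$. Consequently,
\[ \E\int_\Half W^{1/2}\,d\nu<\infty. \]
\end{lemma}

\begin{proof}
Let $N_t=S_t^\beta Y_t^{-u}=Y_t^{\beta-u}|Z_t|^{-\beta}$. The Loewner equation reads
\[ dX_t=\frac{aX_t}{|Z_t|^2}\,dt-dU_t,\qquad dY_t=-\frac{aY_t}{|Z_t|^2}\,dt. \]
By It\^o's formula, the drift of $N_t$ is $N_t|Z_t|^{-4}$ times
\[ \Bigl[au+\frac\beta2(\beta+1-4a)\Bigr]X_t^2+\Bigl[au-\frac\beta2\Bigr]Y_t^2 . \]
Since $\beta+1-4a=d-2$, the first bracket is zero. The second equals
$-\beta(d-1)/2<0$. Hence $N$ is a positive local supermartingale on $[0,T_z)$,
and the maximal inequality gives $\Prob\{W(z)>x\}\le N_0/x$ for $x>0$.
Integrating this tail,
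\[ \E[W(z)^{1/2}]\le2N_0^{1/2}\le2(\Im z)^{-u/2}. \]
The right side is $\nu$-integrable because $u<2$.
\end{proof}

In particular, if $T_z<\infty$, then $S_t\to0$ as $t\uparrow T_z$, because
$Y_t\to0$. Almost surely $\Upsilon_t$ stays bounded below, by \eqref{koebe} and
\eqref{onepoint}. This is why $M_t(z)$ is continuous at $T_z$.

\begin{proof}[Proof of Theorem \ref{key}]
Let $R=1+aT+2\max_{s\le T}|U_s|$, which has all exponential moments. Then
\begin{equation}\label{shift}
 \bigl|\,|Z_s(z)|-|z|\,\bigr|\le R,\qquad s\le T,\ z\in H_s.
\end{equation}
Indeed, $Z$ moves by at most $R-1$ during any subinterval of $[0,T]$ on which
$|Z|\ge1$. This proves \eqref{shift} if $|Z|\ge1$ throughout $[0,s]$. Otherwise it
shows that $|z|$ and $|Z_s|$ are both at most $R$.

Choose $\theta>0$ with $4\theta p\le1$ and $d/2-2\theta\ge b$. Put
$\delta=u\theta/4$ and $q=2/(2-d)$. Since $S_s\le1$ and $Y_s\le|Z_s|$,
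\[ S_s^\beta\le S_s^{\beta\theta}\le W^\theta\,Y_s^{u\theta}
 \le W^\theta\,|Z_s|^{4\delta}. \]
Therefore, on $H_s$,
\[ M_s\,|Z_s|^{-2\delta}\le
 \bigl(|g_s'|^{2}\,|Z_s|^{2q\delta-2}\bigr)^{1/q}\,\bigl(W^{1/2}\bigr)^{2\theta}. \]
Let $m_s$ be the measure $e^{-|Z_s(z)|}\,dA(z)$ on $H_s$. By \eqref{shift},
$m_s\le e^R\nu$. The substitution $w=Z_s(z)$ gives
\[ \int|g_s'|^2\,|Z_s|^{2q\delta-2}\,dm_s
 =\int_\Half|w|^{2q\delta-2}\,e^{-|w|}\,dA(w), \]
which is a finite deterministic constant. The numbers $1/q$, $2\theta$ and
$d/2-2\theta$ add up to one. H\"older's inequality for $m_s$ thus yields
\begin{equation}\label{holder}
\begin{split}
 \int_EM_s\,|Z_s|^{-2\delta}\,dm_s
 &\le c\,\Bigl(\int W^{1/2}\,dm_s\Bigr)^{2\theta}m_s(E)^{d/2-2\theta}\\
 &\le c\,e^R\,\Bigl(\int W^{1/2}\,d\nu\Bigr)^{2\theta}\nu(E)^b,
\end{split}
\end{equation}
for all $s\le T$ and all Borel $E$.

Both assertions follow from \eqref{holder}. For $0<h\le T$, Lemma \ref{gauss} gives
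\[ G^h(w)\le c\,G(w)\,e^{-|w|^2/(64h)}\,e^{-|w|^2/(64T)}
 \le c\,h^\delta\,G(w)\,|w|^{-2\delta}\,e^{-|w|}. \]
So $L(s,t;1_E)$ is at most $c(t-s)^\delta$ times the left side of \eqref{holder}.
Also, since $2\delta\le1$,
\[ |Z_s|^{-2\delta}\,e^{-|Z_s|}\ge e^{-2|Z_s|}\ge e^{-2R}\,e^{-2|z|}. \]
Hence \eqref{key1} and \eqref{key2} hold with
\[ \xi=c\,e^{3R}\,\Bigl(\int W^{1/2}\,d\nu\Bigr)^{2\theta}. \]
Finally, $\xi\in L^p$ by the Cauchy-Schwarz inequality and Lemma \ref{angle},
because $4\theta p\le1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bf} V. Beffara (2008). The dimension of the SLE curves,
Ann. Probab. {\bf 36}, 1421--1452.

\bibitem{Ben} S. Benoist (2018). Natural parametrization of SLE: the Gaussian
free field point of view, Electron. J. Probab. {\bf 23}, no. 103.

\bibitem{DM} C. Dellacherie and P.-A. Meyer (1982).
{\em Probabilities and Potential B}, North-Holland.

\bibitem{JL} F. Johansson Viklund and G. Lawler (2011). Optimal H\"older exponent
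for the SLE path, Duke Math. J. {\bf 159}, 351--383.

\bibitem{Law} G. Lawler (2005). {\em Conformally Invariant Processes in the Plane},
Amer. Math. Soc.

\bibitem{LR1} G. Lawler and M. Rezaei (2012). Basic properties of the natural
parametrization for the Schramm-Loewner evolution, arXiv:1203.3259.

\bibitem{LR2} G. Lawler and M. Rezaei (2015). Minkowski content and natural
parameterization for the Schramm-Loewner evolution, Ann. Probab. {\bf 43},
1082--1120.

\bibitem{LSW} G. Lawler, O. Schramm, and W. Werner (2003). Conformal restriction:
the chordal case, J. Amer. Math. Soc. {\bf 16}, 917--955.

\bibitem{LS} G. Lawler and S. Sheffield (2011). A natural parametrization for the
Schramm-Loewner evolution, Ann. Probab. {\bf 39}, 1896--1937.

\bibitem{LW} G. Lawler and B. Werness (2013). Multi-point Green's functions for
SLE and an estimate of Beffara, Ann. Probab. {\bf 41}, 1513--1555.

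\bibitem{LZ} G. Lawler and W. Zhou (2013). SLE curves and natural parametrization,
Ann. Probab. {\bf 41}, 1556--1584.

\bibitem{Lind} J. Lind (2008). H\"older regularity of the SLE trace,
Trans. Amer. Math. Soc. {\bf 360}, 3557--3578.

\bibitem{MW} J. Miller and H. Wu (2017). Intersections of SLE paths: the double and
cut point dimension of SLE, Probab. Theory Related Fields {\bf 167}, 45--105.

\bibitem{OAI} OpenAI (2026). An exact Hausdorff gauge for SLE, preprint,
github.com/openai/math.

\bibitem{Pom} Ch. Pommerenke (1992). {\em Boundary Behaviour of Conformal Maps},
Springer.

\bibitem{RZ} M. Rezaei and D. Zhan (2017). Higher moments of the natural
parameterization for SLE curves, Ann. Inst. H. Poincar\'e Probab. Statist.
{\bf 53}, 182--199.

\bibitem{RS} S. Rohde and O. Schramm (2005). Basic properties of SLE,
Ann. of Math. {\bf 161}, 883--924.

\bibitem{Yu} Y. Yuan (2021). Refined regularity of SLE, arXiv:2109.12992.

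\bibitem{Zh} D. Zhan (2026). Exponential integrability of SLE Minkowski content,
arXiv:2611.34878.

\end{thebibliography}
\end{document}
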